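\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2cm]{geometry}
\usepackage{ytableau}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\fS}{\mathfrak S}
\newcommand{\fL}{\mathfrak L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\CS}{\mathcal{CS}}
\newcommand{\LMR}{\mathcal{LMR}}
\newcommand{\LMF}{\mathcal{LMF}}
\newcommand{\stair}{\mathfrak s}
\newcommand{\YS}{\hat{\mathscr S}}
\newcommand{\wch}[1]{w^{(#1)}}
\newcommand{\EGP}{\mathrm{EG}_P}
\newcommand{\EGQ}{\mathrm{EG}_Q}
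\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Lead}{Lead}
\DeclareMathOperator{\reach}{reach}
\DeclareMathOperator{\csh}{csh}
\DeclareMathOperator{\comp}{comp}

\title{Maximum length chains in lattices from graph associahedra:\\ all filled graphs, and a converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The tubing poset $\fL(G)$ of a graph $G$ is a lattice quotient of the weak order exactly when $G$ is filled. For lollipop graphs, Dahlberg and Fishel described the maximum length chains of $\fL(G)$ by reduced words and by Edelman--Greene tableaux, and expanded their descent generating function in Young quasisymmetric Schur functions. We extend these results to every connected filled graph. The main tool is a rule that reads, directly from the Edelman--Greene tableau of a maximal chain in the weak order, the first entry of each permutation in the chain.

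We also prove a converse. Among all lattice quotients lying between the weak order and the Tamari lattice, the tubing lattices of filled graphs are the only ones for which this generating function is Young quasisymmetric Schur positive. Finally, we extend the tableau description to all quotients of full length whose Hasse diagram is regular.
\end{abstract}

\tableofcontents

\section{Introduction}

The Edelman--Greene bijection \cite{EG} explains a count of Stanley \cite{Stanley} by matching the maximal chains of the weak order on $\fS_N$ with the standard Young tableaux of shape $\stair_N=(N-1,\ldots,2,1)$. The chains that keep their length in the Tamari lattice are matched with the tableaux that remain standard when their rows are shifted \cite{FN,STWW,LP}.

Both lattices are tubing lattices $\fL(G)$, for the complete graph and the path respectively. Dahlberg and Fishel \cite{DF} joined the two results using the lollipop graph $L_{m,n}$, which is a clique on $\{1,\ldots,m\}$ followed by a path on $\{m,\ldots,m+n\}$. Their main theorem says that a reduced word gives a maximum length chain of $\fL(L_{m,n})$ if and only if it is a commuting shuffle of a certain kind, if and only if its tableau is $n$-row-shiftable \cite[Theorem 5.18]{DF}.

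The natural range for this theorem is the class of connected \emph{filled} graphs, since these are the connected graphs for which the projection $\fS_N\to\fL(G)$ is a lattice quotient map \cite{BM}. On $N$ vertices there are $\frac1N\binom{2N-2}{N-1}$ of them, and $N-1$ are lollipops. Our first main result covers the whole class.

Call $c$ a \emph{leader} of a chain of permutations if $c$ is the first entry of one of them. Given a standard tableau $T$ of shape $\stair_N$, start at the last entry of row $i$ and repeatedly move to the largest smaller entry in the next column to the left. Let $e_i(T)$ be the entry reached in the first column. We call $T$ \emph{$G$-shiftable} if $e_a(T)<e_{b-1}(T)$ whenever $a<b$ are not adjacent in $G$.

\begin{theorem*}[\ref{thm:main}]
Let $G$ be a connected filled graph on $[N]$, let $\rho$ be a reduced word for the longest permutation, and let $C$ be its chain. The following are equivalent.
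\begin{enumerate}
\item $\rho$ lies in the set $\CS(G)$ of commuting shuffles.
\item The Edelman--Greene tableau $\EGQ(\rho)$ is $G$-shiftable.
\item $C$ projects to a maximum length chain of $\fL(G)$.
\item The leaders of $C$ induce a connected subgraph of $G$.
\end{enumerate}
\end{theorem*}

The set $\CS(G)$ is given in Definition~\ref{def:CS}. Behind the theorem is a property of the Edelman--Greene bijection that involves no graph: $e_i(\EGQ(\rho))$ is the step of $C$ at which the first entry of the permutation first exceeds $i$ (Corollary~\ref{cor:trail}).

Let $\LMF(G)$ be the part of Stanley's symmetric function contributed by the maximum length chains of $\fL(G)$. It was defined for connected filled graphs in \cite{DF}, and expanded for lollipops in the Young quasisymmetric Schur functions $\YS_\alpha$ \cite[Theorem 6.5]{DF}. Our second main result gives the expansion in general.

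\begin{theorem*}[\ref{thm:expansion}]
For every connected filled graph $G$ on $[N]$,
\[
\LMF(G)=\sum_{\alpha\in\comp(G)}\YS_\alpha ,
\]
where $\comp(G)$ consists of the rearrangements $\alpha$ of $\stair_N$ for which
\[
\{N\}\cup\{N-\alpha_i:\alpha_i>\alpha_j\text{ for all }j>i\}
\]
induces a connected subgraph of $G$.
\end{theorem*}

Many other lattice quotients $\fL$ lie between the weak order and the Tamari lattice, and each has such a function $\LMF(\fL)$. One may hope that positivity holds for all of them. Our third main result determines exactly when it does.

\begin{theorem*}[\ref{thm:converse}]
Let $\fL$ be a lattice quotient of $\fS_N$ lying between the weak order and the Tamari lattice. Then $\LMF(\fL)$ is a nonnegative combination of Young quasisymmetric Schur functions if and only if $\fL=\fL(G)$ for a connected filled graph $G$.
\end{theorem*}

The tableau description reaches further than the positivity. Applying it to a tableau and to its transpose, we describe the chains of length $\binom N2$ in every quotient of $\fS_N$ whose Hasse diagram is regular, and decide when such chains exist (Theorem~\ref{thm:simple}). These quotients include the Cambrian lattices \cite{R06} and the permutree lattices \cite{PP}.

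We now turn to related work. Graph associahedra are due to Carr and Devadoss \cite{CD}, and the order on tubings was studied by Ronco \cite{Ronco} and by Barnard and McConville \cite{BM}. We handle lattice quotients with Reading's arcs \cite{R04,R15}. Maximum length chains are known to correspond to linear extensions of a poset in Cambrian lattices \cite{TW} and in ornamentation lattices \cite{BCLT}. Brauner, Daugherty, Mason, and Schilling \cite{BDMS} realize the $\YS_\alpha$ inside crystal skeletons and apply this to the Stanley symmetric function of an arbitrary permutation. On the tableau side, the greedy walk that defines $e_i(T)$ is of the kind used in Willis's scanning method for keys \cite{Willis}, and the effect of jeu de taquin on composition tableaux was studied by Tewari \cite{Tewari}. Our proofs do not use the lollipop theorems of \cite{DF}.

Section~\ref{sec:prelims} collects the results that we quote. Section~\ref{sec:tubing} relates leaders to $\fL(G)$. The three main results are proved in Sections~\ref{sec:chains}, \ref{sec:LMF}, and~\ref{sec:converse}. Section~\ref{sec:beyond} treats quotients with regular Hasse diagram and shows by example that our hypotheses are needed.

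\section{Preliminaries}\label{sec:prelims}

Throughout, $N\ge2$ and $M=\binom N2$. We write $[a,b]=\{a,a+1,\ldots,b\}$ and $[N]=[1,N]$. Permutations are in one-line notation, and $\omega_0=[N,\ldots,2,1]$. For a word $x$, we write $x_{>t}$ for $x$ with its first $t$ letters removed.

\subsection{The weak order and its lattice quotients}

Let $\cR(w)$ be the set of reduced words of $w\in\fS_N$. The \emph{chain} of $\rho\in\cR(w)$ is the chain $\wch0\lessdot\wch1\lessdot\cdots$ in the right weak order in which $\wch0$ is the identity and \emph{step $t$} produces $\wch t$ by swapping the entries in positions $\rho_t$ and $\rho_t+1$. We refer to $t$ as time. When $w=\omega_0$, each pair of values $a<b$ is swapped exactly once: $a$ is left of $b$ before that step and right of $b$ afterwards. We put $\Des(\rho)=\{t:\rho_t>\rho_{t+1}\}$.

We encode Reading's arcs as sets. An \emph{arc} is a subset of $[N]$ with at least two elements. The arc of a cover $u\lessdot us_i$, with $a=u(i)<b=u(i+1)$, is
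\[
\{u(1),\ldots,u(i+1)\}\cap[a,b].
\]
It consists of $a$, $b$, and the values between them that lie to their left. The \emph{subarcs} of an arc $A$ are the sets $\{x,y\}\cup(A\cap[x,y])$ with $\min A\le x<y\le\max A$.

By a \emph{quotient} $\fL$ we mean the quotient of the weak order by a specified lattice congruence. A cover is \emph{contracted} if its two ends are congruent. As in any finite lattice, the congruence classes are intervals, and the map sending a class to its least element is order preserving.

\begin{theorem}[Reading {\cite{R04}, \cite[Section 4]{R15}}]\label{thm:reading}
Whether a cover is contracted in a quotient $\fL$ depends only on its arc. Let $\cA(\fL)$ be the set of uncontracted arcs. Then $\fL\mapsto\cA(\fL)$ is a bijection from the quotients of $\fS_N$ to the sets of arcs that are closed under taking subarcs. Coarser congruences correspond to smaller sets.
\end{theorem}

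Let $\LMR(\fL)$ be the set of $\rho\in\cR(\omega_0)$ such that the arc of every step lies in $\cA(\fL)$.

\begin{lemma}\label{lem:lift}
Every chain of $\fL$ has length at most $M$. Projection is a bijection from $\LMR(\fL)$ to the chains of $\fL$ of length $M$.
\end{lemma}

\begin{proof}
The least elements of the classes in a chain of $\fL$ form a chain of $\fS_N$. This gives the bound, and shows that every chain of length $M$ comes from a word in $\LMR(\fL)$. Conversely, a word in $\LMR(\fL)$ projects to a chain of length $M$. The least element of the class of $\wch t$ then has rank $t$, so it is $\wch t$. Hence the projection determines the word.
\end{proof}

\subsection{Standard Young tableaux}

We number rows from the top, and write $T(i,j)$ for the entry in row $i$ and column $j$. The \emph{column word} $\kappa(T)=\kappa_1\kappa_2\cdots$ of a possibly skew tableau with distinct entries lists the column indices of the entries, from the smallest entry to the largest. A standard Young tableau is determined by its column word, and its descent set is $\Des(T)=\{t:\kappa_t\ge\kappa_{t+1}\}$.

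Let $U$ be a filling of $\stair_N$ by consecutive integers that increases along rows and columns. Its \emph{promotion} $\delta(U)$ is formed as follows. Delete the largest entry. Slide into the empty cell the larger of the entries immediately above it and immediately to its left, and repeat until the cell $(1,1)$ is empty. Fill that cell with $\min U-1$.

Edelman--Greene insertion reads a reduced word $\sigma$ from left to right. Each letter is inserted into the current tableau, which gains one cell. The final tableau is $\EGP(\sigma)$, and the standard tableau $\EGQ(\sigma)$ records the order in which the cells appear.

\begin{theorem}[Edelman and Greene \cite{EG}]\label{thm:EG}\leavevmode
\begin{enumerate}
\item Let $P$ be the insertion tableau of some word in $\cR(w)$. Then $\EGQ$ is a bijection from $\{\sigma\in\cR(w):\EGP(\sigma)=P\}$ to the standard tableaux with the shape of $P$, and it preserves descent sets.
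\item $\EGQ$ is a bijection from $\cR(\omega_0)$ to the standard tableaux of shape $\stair_N$. If $T=\EGQ(\rho)$ and $1\le s\le M$, then the largest entry $s$ of $\delta^{M-s}(T)$ is in the cell $(N-\rho_s,\rho_s)$.
\end{enumerate}
\end{theorem}

The \emph{reading word} of a skew tableau lists each column from bottom to top, taking the columns from left to right. A jeu de taquin slide preserves the Knuth class of the reading word, and therefore the length of its longest increasing subsequence \cite[Chapters 2 and 3]{Fulton}.

\subsection{Young quasisymmetric Schur functions}\label{sec:YQS}

For $S\subseteq[n-1]$, the fundamental quasisymmetric function $Q_{S,n}$ is the sum of $x_{i_1}\cdots x_{i_n}$ over all $i_1\le\cdots\le i_n$ with $i_s<i_{s+1}$ for $s\in S$. We write $Q_S$ when $n$ is clear. For a quotient $\fL$, put
\[
\LMF(\fL)=\sum_{\rho\in\LMR(\fL)}Q_{\Des(\rho)}.
\]

We picture the parts of a composition as rows, with the first part on top. Given a standard Young tableau $T$, start with the empty composition and read $\kappa(T)$ from left to right, using this \emph{growth rule}:
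\begin{quote}
the letter $1$ appends a new row of length $1$ at the bottom, and a letter $j\ge2$ adds a cell to the lowest row of length $j-1$.
\end{quote}
The result is the \emph{composition shape} $\csh(T)$, a rearrangement of the shape of $T$. Writing $t$ in the $t$th cell added gives the usual descent preserving bijection from standard Young tableaux to standard Young composition tableaux; see \cite[Chapter 4]{LMvW} or \cite[Section 6]{DF}. Thus the \emph{Young quasisymmetric Schur function} of a composition $\alpha$ is
\begin{equation}\label{eq:YQS}
\YS_\alpha=\sum_{T:\ \csh(T)=\alpha}Q_{\Des(T)} .
\end{equation}
These functions form a basis of the quasisymmetric functions \cite[Chapter 5]{LMvW}.

\section{The tubing lattice $\fL(G)$ and leaders}\label{sec:tubing}

A graph $G$ on $[N]$ is \emph{filled} if, whenever $ab$ is an edge and $a\le x<y\le b$, the pair $xy$ is also an edge. A \emph{tube} is a nonempty set of vertices that induces a connected subgraph.

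Let $G$ be filled, and let $x<y$ be consecutive elements of a set $S$ of vertices. Any edge from an element $\le x$ to an element $\ge y$ forces the edge $xy$. So $\{c_0<\cdots<c_k\}$ is a tube if and only if every $c_{i-1}c_i$ is an edge. Likewise, two elements $a<b$ of $S$ lie in the same component of $G|_S$ if and only if $S\cap[a,b]$ is a tube. Note also that if a tube contains $1$ and $N$, then all its supersets are tubes.

For a connected graph $G$, the projection $\fS_N\to\fL(G)$ identifies the ends of a cover $u\lessdot us_i$ if and only if
\begin{equation}\label{eq:cut}
\text{$u(i)$ and $u(i+1)$ lie in different components of $G|_{\{u(1),\ldots,u(i+1)\}}$}
\end{equation}
\cite[Lemma 3.2]{DF}. The projection is a lattice quotient map if and only if $G$ is filled \cite[Theorem 1.1]{BM}. So for connected filled $G$,
\begin{equation}\label{eq:tubes}
\cA(\fL(G))=\{\text{tubes of $G$ with at least two elements}\},
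\end{equation}
and the reader may take this as the definition of $\fL(G)$. The Tamari lattice is $\fL(P_N)$, where $P_N$ is the path $1,2,\ldots,N$. Its uncontracted arcs are the intervals. We abbreviate $\LMR(\fL(G))$ and $\LMF(\fL(G))$ to $\LMR(G)$ and $\LMF(G)$.

\begin{definition}
The set of \emph{leaders} of a reduced word $\rho$ is the set $\Lead(\rho)$ of first entries $\wch t(1)$ of the permutations in its chain.
\end{definition}

The first entry weakly increases with time. So for $\rho\in\cR(\omega_0)$ we have $\Lead(\rho)=\{1=c_0<\cdots<c_k=N\}$, and the $i$th occurrence of the letter $1$ swaps $c_{i-1}$ with $c_i$.

\begin{proposition}\label{prop:leaders}
Let $G$ be connected and filled, and let $\rho\in\cR(\omega_0)$. Then $\rho\in\LMR(G)$ if and only if $\Lead(\rho)$ is a tube of $G$.
\end{proposition}

\begin{proof}
The step that swaps $c_{i-1}$ with $c_i$ has arc $\{c_{i-1},c_i\}$. If $\rho\in\LMR(G)$, these pairs are edges, so $\Lead(\rho)$ is a tube.

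Conversely, suppose that $\Lead(\rho)$ is a tube. Let $A$ be the arc of step $t$, and let $x<y$ be consecutive elements of $A$. A value $z$ with $x<z<y$ is right of both $x$ and $y$ in $\wch t$. It is therefore right of $x$ at all earlier times and right of $y$ at all later times, so it is not a leader. Hence $c_{i-1}\le x<y\le c_i$ for some $i$. As $G$ is filled, $xy$ is an edge. Thus $A$ is a tube.
\end{proof}

Every value is a leader of the word $1\;21\;321\cdots$. So the maximum length of a chain in $\fL(G)$ is $M$, and by Lemma~\ref{lem:lift} the set $\LMR(G)$ indexes the maximum length chains.

\section{Maximum length chains in $\fL(G)$}\label{sec:chains}

In this section $G$ is a connected filled graph on $[N]$. We translate Proposition~\ref{prop:leaders} into words and then into tableaux.

\subsection{Commuting shuffles}

A \emph{commuting shuffle} of words $\sigma^{(1)},\ldots,\sigma^{(k)}$ is a word obtained from their concatenation by repeatedly exchanging adjacent letters that come from different factors and differ by at least $2$. A \emph{$c$-checkpoint} is a permutation of the form
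\[
[c,*,\ldots,*,c-1,c-2,\ldots,1].
\]
The only $N$-checkpoint is $\omega_0$. The permutation $[m,m+1,\ldots,N,m-1,\ldots,1]$, on which the commuting shuffles of \cite{DF} are based, is an $m$-checkpoint.

\begin{definition}\label{def:CS}
The set $\CS(G)$ consists of the commuting shuffles of all lists $\sigma^{(1)},\ldots,\sigma^{(k)}$ with the following property. For some tube $\{1=c_0<\cdots<c_k=N\}$ of $G$ and all $i\in[k]$, the concatenation $\sigma^{(1)}\cdots\sigma^{(i)}$ is a reduced word of a $c_i$-checkpoint.
\end{definition}

\begin{proposition}\label{prop:CS}
A word $\rho\in\cR(\omega_0)$ lies in $\CS(G)$ if and only if $\Lead(\rho)$ is a tube of $G$.
\end{proposition}

\begin{proof}
Exchanging two commuting letters does not change the pair of values swapped by either of them, so it preserves the leaders. If $\rho\in\CS(G)$, then $\Lead(\rho)$ therefore contains the tube $\{c_0,\ldots,c_k\}$, and is itself a tube.

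Conversely, suppose that $\Lead(\rho)=\{c_0<\cdots<c_k\}$ is a tube. Fix a leader $c>1$. Let $t_c$ be the first time at which $c$ is in position $1$, and let $p_t$ be the position of $c$ in $\wch t$. At time $t_c$ the value $c$ has passed all smaller values. From then on $p_t$ weakly increases, from $1$ to $N+1-c$. In particular $\rho_t\ne p_t$ for $t>t_c$, since equality would mean that step $t$ moved $c$ to the left. Put
\[
J_c=\{t>t_c:\rho_t<p_t\}.
\]
If $t\in J_c$, $t'\notin J_c$, and $t<t'$, then $\rho_t<p_t\le p_{t'}<\rho_{t'}$, so these two letters commute.

We may therefore move the letters indexed by $J_c$ to the end of $\rho$. This gives a word $\sigma\tau\in\cR(\omega_0)$, where $\tau$ consists of the moved letters. The first $t_c$ letters of $\sigma$ agree with those of $\rho$ and the others are at least $2$, so the permutation of $\sigma$ begins with $c$. The letters of $\tau$ are at most $N-c$, so this permutation agrees with $\omega_0$ in the last $c-1$ positions. It is a $c$-checkpoint.

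If $c<c'$ are leaders, then $t_c<t_{c'}$, and $c'$ is left of $c$ from time $t_{c'}$ on. Hence $J_{c'}\subseteq J_c$. Also $J_N=\emptyset$. Put $J_1=[M]$, and let $\sigma^{(i)}$ be the subword of $\rho$ indexed by $J_{c_{i-1}}\setminus J_{c_i}$. By the above, $\rho$ is a commuting shuffle of these words, and $\sigma^{(1)}\cdots\sigma^{(i)}$ is a reduced word of a $c_i$-checkpoint.
\end{proof}

\subsection{Standard Young tableaux}

The \emph{reach} of a word $x$ is the largest $k\ge0$ such that $1,2,\ldots,k$ is a subsequence of $x$. For a letter $j$,
\begin{equation}\label{eq:reach}
\reach(xj)=
\begin{cases}
\reach(x)+1&\text{if }j=\reach(x)+1,\\
\reach(x)&\text{otherwise.}
\end{cases}
\end{equation}
We show that this statistic computes the leaders, both from the reduced word and from the column word of its tableau.

\begin{lemma}\label{lem:wordreach}
For $\rho\in\cR(\omega_0)$ and $0\le t\le M$, we have $\wch t(1)=N-\reach(\rho_{>t})$.
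\end{lemma}

\begin{proof}
The value $c=\wch t(1)$ never moves left after time $t$. When it is in position $p$, it moves right exactly when the letter $p$ is read. By \eqref{eq:reach}, its final position is $1+\reach(\rho_{>t})$. Its position in $\omega_0$ is $N+1-c$.
\end{proof}

A \emph{$k$-ladder} in a skew tableau $S$ is a sequence of entries $z_1<\cdots<z_k$ with $z_i$ in column $i$. Thus $S$ has a $k$-ladder if and only if $\reach(\kappa(S))\ge k$.

\begin{lemma}\label{lem:slide}
Let $U$ be an increasing filling of $\stair_N$ by consecutive integers, with largest entry $s$, and let $\min U-1\le t<s$. Let $S$ and $S'$ be the skew tableaux formed by the entries $t+1,\ldots,s-1$ in $U$ and in $\delta(U)$ respectively. Then $\reach(\kappa(S))=\reach(\kappa(S'))$.
\end{lemma}

\begin{proof}
Let $s$ be in the cell $(N-j,j)$ of $U$. The entries moved by promotion are moved in decreasing order. So $S'$ either equals $S$ or is obtained from $S$ by a jeu de taquin slide into this cell. Only cells in the first $j$ columns and the first $N-j$ rows are affected. Fix $k\in[N-1]$. We show that $S$ has a $k$-ladder if and only if $S'$ does.

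Suppose that $k\ge j$. Then the slide is also a slide of the skew tableau formed by the first $k$ columns of $S$. An increasing subsequence of the reading word of that tableau uses each column at most once, so those of length $k$ are exactly the $k$-ladders. Their existence is preserved by the slide in both directions.

Suppose that $k<j$. Row $N-k$ of $U$ has length $k$. If $z_1<\cdots<z_k$ is a ladder in $S$, then so is the sequence
\[
\max\{z_i,\,U(N-k,i)\},\qquad i=1,\ldots,k.
\]
Indeed, it is increasing, its terms exceed $t$, and none of them is $s$. This ladder lies in the rows with index at least $N-k>N-j$, where $U$ and $\delta(U)$ agree. So it is a ladder in $S'$. The same argument, applied in $\delta(U)$, turns a ladder in $S'$ into a ladder in $S$.
\end{proof}

\begin{theorem}\label{thm:first}
Let $\rho\in\cR(\omega_0)$, and let $\kappa$ be the column word of $\EGQ(\rho)$. For $0\le t\le M$,
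\[
\wch t(1)=N-\reach(\kappa_{>t}).
\]
\end{theorem}

\begin{proof}
Let $T=\EGQ(\rho)$. For $t\le s\le M$, let $x^{(s)}$ be the column word of the entries $t+1,\ldots,s$ of $\delta^{M-s}(T)$. We claim that
\[
\reach(x^{(s)})=\reach(\rho_{t+1}\cdots\rho_s).
\]
For $s=t$ both words are empty. Let $s>t$. By Theorem~\ref{thm:EG}, $x^{(s)}=y\rho_s$, where $y$ is the column word of the entries $t+1,\ldots,s-1$ of $\delta^{M-s}(T)$. Lemma~\ref{lem:slide} and induction give
\[
\reach(y)=\reach(x^{(s-1)})=\reach(\rho_{t+1}\cdots\rho_{s-1}),
\]
and the claim follows from \eqref{eq:reach}. Since $x^{(M)}=\kappa_{>t}$, Lemma~\ref{lem:wordreach} finishes the proof.
\end{proof}

\begin{definition}
Let $T$ be a standard tableau of shape $\stair_N$, and let $i\in[N-1]$. The \emph{$i$th trail} of $T$ starts at $T(i,N-i)$ and repeatedly moves to the largest smaller entry in the next column to the left. It ends at an entry $e_i(T)$ of the first column. We say that $T$ is \emph{$G$-shiftable} if $e_a(T)<e_{b-1}(T)$ for all nonadjacent vertices $a<b$ of $G$.
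\end{definition}

\begin{corollary}\label{cor:trail}
Let $T=\EGQ(\rho)$ with $\rho\in\cR(\omega_0)$. Then $e_i(T)$ is the least $t$ with $\wch t(1)>i$. In particular, for $a<b$, there is a leader strictly between $a$ and $b$ if and only if $e_a(T)<e_{b-1}(T)$.
\end{corollary}

\begin{proof}
The $i$th trail is an $(N-i)$-ladder, and it starts at the largest entry of column $N-i$. By induction from right to left, it is termwise at least as large as any other $(N-i)$-ladder. So $\reach(\kappa_{>t})\ge N-i$ if and only if $t<e_i(T)$. By Theorem~\ref{thm:first}, the first condition says that $\wch t(1)\le i$.
\end{proof}

\begin{example}\label{ex:running}
For $N=5$ and $\rho=2413213432$ we have
\[
T=\EGQ(\rho)=\ \begin{ytableau}1&2&7&8\\3&4&9\\5&10\\6\end{ytableau}\ .
\]
The trails are $(8,7,4,3)$, $(9,4,3)$, $(10,6)$, and $(6)$, so $(e_1,e_2,e_3,e_4)=(3,3,6,6)$. Accordingly, the first entry changes only at $\wch3=[3,1,2,5,4]$ and $\wch6=[5,3,1,2,4]$. The tableau is $G$-shiftable exactly when $13$ and $35$ are edges of $G$.
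\end{example}

\begin{theorem}\label{thm:main}
Let $G$ be a connected filled graph on $[N]$, let $\rho\in\cR(\omega_0)$, and let $C$ be its chain. The following are equivalent.
\begin{enumerate}
\item $\rho\in\CS(G)$.
\item $\EGQ(\rho)$ is $G$-shiftable.
\item $C$ projects to a maximum length chain of $\fL(G)$.
\item $\Lead(\rho)$ is a tube of $G$.
\end{enumerate}
In particular, the maximum length chains of $\fL(G)$ are in bijection with the $G$-shiftable tableaux of shape $\stair_N$.
\end{theorem}

\begin{proof}
Propositions~\ref{prop:CS} and~\ref{prop:leaders} show that (1) and (3) are equivalent to (4). By Corollary~\ref{cor:trail}, (2) says that a leader lies strictly between any two nonadjacent vertices. This implies that consecutive leaders are adjacent, which is (4). Conversely, if no leader lies strictly between $a$ and $b$, then $c\le a<b\le c'$ for two consecutive leaders $c,c'$. Under (4), the pair $cc'$ is an edge, and hence so is $ab$. The last assertion follows from Lemma~\ref{lem:lift} and Theorem~\ref{thm:EG}.
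\end{proof}

\begin{example}
Let $G=L_{m,n}$ with $m\ge2$ and $N=m+n$. The pairs $\{i,i+2\}$ with $m-1\le i\le N-2$ are non-edges, and every non-edge encloses one of them. So $T$ is $G$-shiftable if and only if $e_{m-1}<e_m<\cdots<e_{N-1}$. A trail never moves upward, so these inequalities hold if and only if the $i$th trail stays in row $i$ for every $i\ge m-1$. This means that $T(i,j)<T(i+1,j-1)$ for $m-1\le i\le N-2$ and $2\le j\le N-i$, which is the $n$-row-shiftable condition of \cite{DF}.
\end{example}

\subsection{Balanced tableaux}

The balanced tableau of $\rho$ has the entry $t$ in the cell $(a,N+1-b)$ when step $t$ swaps $a<b$ \cite{EG}. A value $c$ is a leader if and only if it is swapped with every smaller value before it is swapped with any larger one. So a fifth condition can be added to Theorem~\ref{thm:main}: for all nonadjacent $a<b$ there is a $c$ with $a<c<b$ such that, in the balanced tableau, each entry of column $N+1-c$ is smaller than each entry of row $c$.

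\section{The Young quasisymmetric Schur expansion of $\LMF(G)$}\label{sec:LMF}

For a rearrangement $\alpha$ of $\stair_N$, put
\[
\Lead(\alpha)=\{N\}\cup\{N-\alpha_i:\alpha_i>\alpha_j\text{ for all }j>i\}.
\]
Let $\comp(G)$ be the set of rearrangements $\alpha$ such that $\Lead(\alpha)$ is a tube of $G$.

\begin{theorem}\label{thm:expansion}
For every connected filled graph $G$ on $[N]$,
\[
\LMF(G)=\sum_{\alpha\in\comp(G)}\YS_\alpha .
\]
\end{theorem}

The reason is that the leaders of a word depend only on the composition shape of its tableau.

\begin{lemma}\label{lem:shape}
If $\rho\in\cR(\omega_0)$ and $\alpha=\csh(\EGQ(\rho))$, then $\Lead(\rho)=\Lead(\alpha)$.
\end{lemma}

\begin{proof}
Build $\alpha$ from the column word $\kappa$ by the growth rule. Suppose that $i$ rows exist after $t$ letters, and call the rows created later \emph{new}. As we read $\kappa_{>t}$, let $h$ be the current maximum length of a new row, with $h=0$ while there is none.

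The letter $h+1$ raises $h$ by one. This is clear for $h=0$. For $h>0$ it holds because the new rows are the lowest ones, so the lowest row of length $h$ is new. No other letter changes $h$. Comparing with \eqref{eq:reach}, we get
\[
\reach(\kappa_{>t})=\max\{0,\alpha_{i+1},\ldots,\alpha_{N-1}\}.
\]
As $t$ runs from $0$ to $M$, the index $i$ takes every value from $0$ to $N-1$. Now apply Theorem~\ref{thm:first}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expansion}]
By Proposition~\ref{prop:leaders} and Lemma~\ref{lem:shape}, $\EGQ$ restricts to a bijection from $\LMR(G)$ to the standard tableaux whose composition shape lies in $\comp(G)$. It preserves descent sets, so the theorem follows from \eqref{eq:YQS}.
\end{proof}

\begin{example}
The tableau in Example~\ref{ex:running} has composition shape $\alpha=(3,4,1,2)$, and $\Lead(\alpha)=\{1,3,5\}$. For $G=L_{m,n}$, the set $\comp(G)$ consists of the rearrangements that end in $n,\ldots,2,1$, and we recover \cite[Theorem 6.5]{DF}. If $G$ is $K_4$ without the edge $14$, then
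\[
\LMF(G)=\YS_{(3,2,1)}+\YS_{(3,1,2)}+\YS_{(2,3,1)}+\YS_{(1,3,2)},
\]
which accounts for $2+3+5+2=12$ chains.
\end{example}

The positivity extends from $\omega_0$ to all permutations.

\begin{corollary}
For every $w\in\fS_N$ and $L\subseteq[N]$, the sum of $Q_{\Des(\sigma)}$ over the words $\sigma\in\cR(w)$ with $\Lead(\sigma)=L$ is a nonnegative combination of Young quasisymmetric Schur functions.
\end{corollary}

\begin{proof}
Fix $\tau\in\cR(w^{-1}\omega_0)$. For $\sigma\in\cR(w)$ we have $\sigma\tau\in\cR(\omega_0)$ and $\Lead(\sigma)=\Lead(\sigma\tau)\cap[w(1)]$. The column word of $\EGQ(\sigma\tau)$ is that of $\EGQ(\sigma)$ followed by a word that depends only on $\EGP(\sigma)$. By the growth rule and Lemma~\ref{lem:shape}, $\Lead(\sigma)$ depends only on $P=\EGP(\sigma)$ and $\alpha=\csh(\EGQ(\sigma))$. By Theorem~\ref{thm:EG} and \eqref{eq:YQS}, the words that share a pair $(P,\alpha)$ contribute $\YS_\alpha$.
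\end{proof}

\section{Lattices between Tamari and the weak order}\label{sec:converse}

A quotient $\fL$ lies \emph{between the weak order and the Tamari lattice} if the projection $\fS_N\to\fL(P_N)$ factors through $\fL$. Equivalently, $\cA(\fL)$ contains every interval $[a,b]$ with $a<b$. Such a quotient has chains of length $M$, so $\LMF(\fL)$ is a sum over its maximum length chains.

\begin{theorem}\label{thm:converse}
Let $\fL$ be a quotient of $\fS_N$ lying between the weak order and the Tamari lattice. Then $\LMF(\fL)$ is a nonnegative combination of Young quasisymmetric Schur functions if and only if $\fL=\fL(G)$ for a connected filled graph $G$.
\end{theorem}

The function $\LMF(\fL)$ records only descent sets. The plan is to use reduced words that are determined by their descent sets. Positivity forces certain descent sets to appear, so it forces these words, and hence their arcs, to survive in $\fL$.

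\subsection{Fillings and strips}

Let $\gamma$ be a composition, and cut $[\,|\gamma|\,]$ into consecutive segments of sizes $\gamma_1,\gamma_2,\ldots$. Call a reduced word or a standard tableau of size $|\gamma|$ \emph{$\gamma$-increasing} if $t$ is never a descent when $t$ and $t+1$ lie in the same segment. Call it \emph{$\gamma$-decreasing} if every such $t$ is a descent.

By standardization, the numbers of $\gamma$-increasing and $\gamma$-decreasing standard tableaux of shape $\lambda$ are the Kostka numbers $K_{\lambda\gamma}$ and $K_{\lambda'\gamma}$. Write $\tilde\gamma$ for the partition obtained by sorting $\gamma$. Recall that $K_{\lambda\gamma}>0$ only if $\lambda$ dominates $\tilde\gamma$, and that $K_{\tilde\gamma\gamma}=1$ \cite{Fulton}. Since $\stair_N$ is self-conjugate, Theorem~\ref{thm:EG} gives:
\begin{equation}\label{eq:unique}
\text{if $\tilde\gamma=\stair_N$, then exactly one word in $\cR(\omega_0)$ is $\gamma$-decreasing.}
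\end{equation}

A \emph{filling} of a composition $\beta$ is a standard tableau $T$ with $\csh(T)=\beta$, that is, a way to build $\beta$ by the growth rule. Every $\beta$ has the \emph{row filling}, with column word $1\cdots\beta_1\,1\cdots\beta_2\cdots$. This filling is $\beta$-increasing.

Let $R$ be a set of rows of a composition, and let $j\ge0$. Add a cell to each row in $R$, and append $j$ rows of length $1$. We call this operation a \emph{strip} of size $|R|+j$ provided that, before the operation, no row in $R$ lies above a row of the same length that is not in $R$. The next lemma is a form of the Pieri rule for composition tableaux; compare \cite{LMvW}.

\begin{lemma}\label{lem:strip}
The weakly decreasing words of length $d$ that can be applied to a composition by the growth rule are in bijection with its strips of size $d$.
\end{lemma}

\begin{proof}
In a weakly decreasing word, the letters $i\ge2$ are read before any letter $i-1$. So they lengthen the lowest among the original rows of length $i-1$, and these rows do not grow again. The letters $1$ come last and append rows. The outcome is a strip. Each strip arises from exactly one such word, which lists the columns of its new cells in weakly decreasing order.
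\end{proof}

\subsection{Two families of reduced words}

Fix a set $L=\{1=c_0<c_1<\cdots<c_k=N\}$. We attach two words in $\cR(\omega_0)$ to $L$.

\medskip\noindent\emph{The word $\eta_L$.}
Let $b_1,\ldots,b_{N-1}$ list $c_1,\ldots,c_k$ and then the elements of $[N]\setminus L$ in increasing order. Starting from the identity, move each $b_i$ in turn to the left past all smaller values. Between moves, the permutation consists of the moved values in decreasing order followed by the others in increasing order. So the values smaller than $b_i$ form a block immediately to its left, and its move is a decreasing word of length $b_i-1$. The resulting word $\eta_L\in\cR(\omega_0)$ is therefore $\gamma_L$-decreasing, where
\[
\gamma_L=(b_1-1,\ldots,b_{N-1}-1).
\]
When $N$ passes $1$, the values to their left are $c_{k-1},\ldots,c_1$. So that step has arc $L$. By \eqref{eq:unique}, for any quotient $\fL$,
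\begin{equation}\label{eq:eta}
\text{if some word in $\LMR(\fL)$ is $\gamma_L$-decreasing, then $L\in\cA(\fL)$.}
\end{equation}

\medskip\noindent\emph{The word $\zeta_L$.}
Let $a_1,\ldots,a_{N-1}$ be the list
\[
c_1-1,\ldots,c_0,\quad c_2-1,\ldots,c_1,\quad\ldots,\quad c_k-1,\ldots,c_{k-1},
\]
which has $k$ decreasing \emph{blocks}. Starting from the identity, move each $a_r$ in turn to the right past all larger values. Between moves, the permutation consists of the unmoved values in increasing order followed by the moved values in decreasing order. The resulting word $\zeta_L\in\cR(\omega_0)$ is $\alpha_L$-increasing, where
\[
\alpha_L=(N-a_1,\ldots,N-a_{N-1}).
\]
When $a$ passes $b$, a value between them lies to their left if and only if it has not yet been moved. So for $c_{i-1}\le a<c_i$, the arc of this step is
\begin{equation}\label{eq:zeta}
\{a,b\}\quad\text{if }b\le c_i,\qquad\qquad \{a\}\cup[c_i,b]\quad\text{if }b>c_i.
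\end{equation}

We give row $r$ of $\alpha_L$ the \emph{label} $a_r$, and group the rows into blocks accordingly. The parts of $\alpha_L$ that exceed all later parts are the last ones in their blocks, so $\Lead(\alpha_L)=L$. When $N\ge3$ and $N-1\in L$, we let $\alpha_L^-$ be the composition obtained from $\alpha_L$ by changing its part $2$ to $1$ and appending a part $1$.

\begin{lemma}\label{lem:filling}
The composition $\alpha_L$ has a $\gamma_L$-decreasing filling. If $N\ge3$ and $N-1\in L$, then so does $\alpha_L^-$.
\end{lemma}

\begin{proof}
We build $\alpha_L$ in stages $b=b_1,\ldots,b_{N-1}$. Stage $b$ adds a cell to each of the $b-1$ rows with label less than $b$, creating the row if necessary. In the end the row with label $a$ has length $N-a$, as required. By Lemma~\ref{lem:strip}, it suffices to check that each stage is a strip.

Stage $c_i$ lengthens every existing row and creates block $i$, so it is a strip. After stage $c_k$, each row is longer than all rows in later blocks. This remains true, because a stage that touches a block touches every row of the earlier blocks. So from then on, rows of equal length lie in the same block. Within a block the labels decrease downward, so a stage touches the lowest rows. Hence the remaining stages are strips as well.

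Now let $N\ge3$ and $N-1\in L$. The part $2$ of $\alpha_L$ has label $N-2$ and is the top row of block $k-1$. Change stage $c_k=N$ so that it skips this row and appends two rows instead of one. Before this stage the skipped row has length $1$ and all rows above it are longer, so the stage is still a strip of size $N-1$. The later stages have $b\le N-2$. They touch only unaltered rows, all of length at least $2$, while the two altered rows have length $1$. So they are still strips, and the result is $\alpha_L^-$.
\end{proof}

\begin{lemma}\label{lem:twoshapes}
Let $N\ge3$ and $N-1\in L$. Put $L'=L\setminus\{N\}$, and form $\alpha_{L'}$ with $N-1$ in place of $N$. Let $\beta$ be obtained from $\alpha_{L'}$ by a strip of size $N-1$. If no filling of $\beta$ has $N-1$ consecutive descents, then $\beta=\alpha_L$ or $\beta=\alpha_L^-$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:strip}, the hypothesis says that no way of building $\beta$ includes a strip of size $N$ or more. Recall that every composition can be built, by its row filling.

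Let the given strip lengthen the rows in $R$ and append $j$ rows. Since $\alpha_{L'}$ has $N-2$ rows, we have $j\ge1$, and $R$ omits exactly $j-1$ rows. If $j=1$, then $\beta=\alpha_L$. So assume that $j\ge2$. Then $\beta$ has $N-2+j\ge N$ rows.

If the parts of $\beta$ equal to $1$ all came at the end, then $\beta$ would be obtained by a strip that adds a cell to every one of its rows. This strip would have size at least $N$. So some part $1$ of $\beta$ is followed by a larger part.

The last block of $\alpha_{L'}$ is $(1,2,\ldots,p)$ for some $p$, and all earlier parts exceed $p$. By the previous paragraph, $p\ge2$ and the row of length $1$ is not in $R$. Thus
\[
\beta=(\mu,1,\nu,1^j),
\]
where $\mu$ has $N-2-p$ parts, all at least $3$, and $\nu$ is a weakly increasing sequence of $p-1$ parts, all at least $2$. Let $\mu-1$ be $\mu$ with each part lowered by one. Its parts are at least $2$, so
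\[
(\mu-1,\,1,\,1^{p-1})\ \longrightarrow\ (\mu,\,1,\,2^{p-1},\,1^j)
\]
is a strip, of size $N-3+j$. We can continue from here to $\beta$ by completing the rows of $\nu$ one at a time, from the bottom up. The growth rule allows this because $\nu$ is weakly increasing. Hence $N-3+j\le N-1$, so $j=2$. Then $R$ omits only the row of length $1$, and $\beta=\alpha_L^-$.
\end{proof}

\subsection{Positivity forces a filled graph}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
One direction is Theorem~\ref{thm:expansion}. For the other we use induction on $N$. When $N=2$ the only possibility is $\fL=\fL(P_2)$. Let $N\ge3$, put $\cA=\cA(\fL)$, and suppose that
\[
\LMF(\fL)=\sum_\beta m_\beta\,\YS_\beta\qquad\text{with all }m_\beta\ge0 .
\]
Say that $\beta$ \emph{occurs} if $m_\beta>0$. There is no cancellation when we expand by \eqref{eq:YQS}. So the descent sets of the words in $\LMR(\fL)$ are exactly the descent sets of the fillings of the occurring compositions.

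Let $G$ be the graph whose edges are the two-element arcs in $\cA$. It is filled because $\cA$ is closed under subarcs, and connected because it contains $P_N$. Two consecutive elements of an arc form a subarc, so every arc in $\cA$ is a tube of $G$. By \eqref{eq:tubes} and Theorem~\ref{thm:reading}, it remains to show that every tube $A$ with $|A|\ge2$ lies in $\cA$. Such a tube is a subarc of the tube $[1,\min A]\cup A\cup[\max A,N]$. So it suffices to treat tubes $L$ that contain $1$ and $N$.

\medskip\noindent\emph{Step 1: removing the value $N$.}
The arcs of $\cA$ contained in $[N-1]$ define a quotient $\fL'$ of $\fS_{N-1}$ lying between the weak order and the Tamari lattice. The words in $\cR(\omega_0)$ whose last $N-1$ letters decrease are the words $\rho'\,(N-1)\cdots21$, where $\rho'$ is a reduced word for the longest element of $\fS_{N-1}$. The arcs of the last $N-1$ steps are the intervals $[a,N]$. So such a word lies in $\LMR(\fL)$ if and only if $\rho'\in\LMR(\fL')$.

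Put $M'=\binom{N-1}2$. Consider the linear map that sends $Q_{S,M}$ to $Q_{S\cap[M'-1],M'}$ if $S\supseteq[M'+1,M-1]$, and to $0$ otherwise. We have just seen that it sends $\LMF(\fL)$ to $\LMF(\fL')$. By Lemma~\ref{lem:strip}, it sends $\YS_\beta$ to $\sum_{\beta'\to\beta}\YS_{\beta'}$, where $\beta'\to\beta$ means that $\beta$ is obtained from $\beta'$ by a strip of size $N-1$. Hence
\begin{equation}\label{eq:restrict}
\LMF(\fL')=\sum_\beta m_\beta\sum_{\beta'\to\beta}\YS_{\beta'} .
\end{equation}
This is a nonnegative combination. By induction $\fL'=\fL(G')$ for a connected filled graph $G'$. Comparing two-element arcs gives $G'=G|_{[N-1]}$.

\medskip\noindent\emph{Step 2: tubes that contain $1$, $N-1$, and $N$.}
Let $L$ be such a tube. Then $L'=L\setminus\{N\}$ is a tube of $G'$, and $\Lead(\alpha_{L'})=L'$. By Theorem~\ref{thm:expansion}, $\YS_{\alpha_{L'}}$ has coefficient $1$ in $\LMF(\fL')$. By \eqref{eq:restrict}, some occurring $\beta$ satisfies $\alpha_{L'}\to\beta$.

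A word in the letters $1,\ldots,N-1$ cannot have $N-1$ consecutive descents, so neither can a filling of $\beta$. By Lemmas~\ref{lem:twoshapes} and~\ref{lem:filling}, $\beta$ has a $\gamma_L$-decreasing filling. So some word in $\LMR(\fL)$ is $\gamma_L$-decreasing, and $L\in\cA$ by \eqref{eq:eta}.

\medskip\noindent\emph{Step 3: all tubes that contain $1$ and $N$.}
Let $L=\{1=c_0<\cdots<c_k=N\}$ be a tube. We first check that the arcs \eqref{eq:zeta} of $\zeta_L$ lie in $\cA$. Let $c_{i-1}\le a<c_i$ and $a<b$. If $b\le c_i$, then $\{a,b\}$ is an edge of $G$, so it lies in $\cA$. If $b>c_i$, then $c_i\le N-1$, and $\{a\}\cup[c_i,b]$ is a subarc of the tube $[1,a]\cup[c_i,N]$. That tube lies in $\cA$ by Step~2. Thus $\zeta_L\in\LMR(\fL)$.

It follows that some occurring $\beta$ has an $\alpha_L$-increasing filling $T$. The shape of $T$ is $\tilde\beta$, so $\tilde\beta$ dominates $\stair_N$. On the other hand, the row filling of $\beta$ is $\beta$-increasing. So some word in $\LMR(\fL)$ is $\beta$-increasing, and so is its tableau of shape $\stair_N$. Hence $\stair_N$ dominates $\tilde\beta$.

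Therefore $T$ has shape $\stair_N$. There is only one $\alpha_L$-increasing standard tableau of this shape, namely the row filling of $\alpha_L$. So $\beta=\csh(T)=\alpha_L$, and $\alpha_L$ occurs. By Lemma~\ref{lem:filling}, some word in $\LMR(\fL)$ is $\gamma_L$-decreasing, and $L\in\cA$ by \eqref{eq:eta}.
\end{proof}

\section{Beyond filled graphs}\label{sec:beyond}

\subsection{Quotients with a regular Hasse diagram}

For an arc $A$ with least element $a$ and greatest element $b$, put $A^*=\{a,b\}\cup([a,b]\setminus A)$. Given connected filled graphs $G$ and $H$ on $[N]$, consider the arcs $A$ such that $A$ is a tube of $G$ and $A^*$ is a tube of $H$. This set is closed under subarcs, so it defines a quotient $\fL(G,H)$. For instance, $\fL(G,K_N)=\fL(G)$.

An arc is contracted in $\fL(G,H)$ if and only if it has a subarc $\{a,b\}$ with $ab$ a non-edge of $G$, or a subarc $[a,b]$ with $ab$ a non-edge of $H$. So, among the quotients that contract no arc $\{a,a+1\}$, the $\fL(G,H)$ are those whose subarc-minimal contracted arcs are all pairs or intervals. These are exactly the ones whose Hasse diagram is a regular graph \cite{HM}; see also \cite{DIRRT} and \cite[Theorem 2.19]{BNP}. A quotient that contracts some arc $\{a,a+1\}$ has no chain of length $M$, so nothing is lost by excluding it.

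Write $\bar H$ for the graph obtained from $H$ by the relabeling $c\mapsto N+1-c$. It is again connected and filled.

\begin{theorem}\label{thm:simple}
Let $G$ and $H$ be connected filled graphs on $[N]$.
\begin{enumerate}
\item The map $\EGQ$ gives a bijection from the chains of length $M$ in $\fL(G,H)$ to the $G$-shiftable tableaux of shape $\stair_N$ whose transpose is $\bar H$-shiftable.
\item Such chains exist if and only if there are tubes $L$ of $G$ and $L'$ of $H$ with $L\cap L'=\{1,N\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $\rho\in\cR(\omega_0)$, let $\bar\rho$ be the word with letters $N-\rho_t$. Its chain is obtained from that of $\rho$ by reversing each permutation and relabeling $c\mapsto N+1-c$. If step $t$ of $\rho$ has arc $A$, then step $t$ of $\bar\rho$ has as its arc the relabeled set $A^*$. So $\rho\in\LMR(\fL(G,H))$ if and only if $\rho\in\LMR(G)$ and $\bar\rho\in\LMR(\bar H)$. Promotion commutes with transposition, so Theorem~\ref{thm:EG} shows that $\EGQ(\bar\rho)$ is the transpose of $\EGQ(\rho)$. Part (1) now follows from Theorem~\ref{thm:main}.

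By Proposition~\ref{prop:leaders}, the same condition says that the first entries $\wch t(1)$ form a tube of $G$ and the last entries $\wch t(N)$ form a tube of $H$. Let $1<c<N$. If $c$ is ever first, it is swapped with $1$ before it is swapped with $N$. If it is ever last, the order is the opposite. So the two tubes meet in $\{1,N\}$.

Conversely, let $L$ and $L'$ be given. We use the allowable sequence of a point set, in the sense of Goodman and Pollack \cite{GP}. Put $y_c=-(c-1)(N-c)$ for $c\in L$, and $y_c=(c-1)(N-c)$ otherwise. The convex hull of the points $(c,y_c)$ has lower vertices indexed by $L$ and upper vertices indexed by $\{1,N\}\cup([N]\setminus L)$. Perturb the $y_c$ slightly, so that this remains true and the $M$ pairs of points determine distinct slopes. List $[N]$ in increasing order of $y_c-sc$. As $s$ runs from $-\infty$ to $\infty$, this list runs through a maximal chain of the weak order. Its first entries are the lower vertices, which form the tube $L$. Its last entries are the upper vertices, which contain $L'$ and so form a tube of $H$.
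\end{proof}

\subsection{The limits of positivity}

For any connected graph $G$, we can sum $Q_{\Des(\rho)}$ over the words $\rho\in\cR(\omega_0)$ in which no step satisfies \eqref{eq:cut}. The filled condition has two halves: an edge $ab$ with $a<c<b$ forces the edge $cb$, and it forces the edge $ac$. Either half makes $\fL(G)$ a lattice \cite{BM}. Neither half is enough for positivity.

In the next two examples we record a descent set by its composition of increasing run lengths. We use two facts: the row filling of $\beta$ has descent composition $\beta$, and every filling of a composition with $\ell$ parts has at least $\ell-1$ descents.

\begin{example}
Let $G$ have edges $12$, $24$, and $34$, so that it satisfies the first half. The surviving words are
\[
132312,\quad 132132,\quad 312312,\quad 312132,
\]
with descent compositions $(2,2,2)$, $(2,1,2,1)$, $(1,3,2)$, and $(1,2,2,1)$. A nonnegative expansion could involve only these four compositions. Every filling of $(1,3,2)$ has a descent at $1$, so the first word would have to be accounted for by $\YS_{(2,2,2)}$. But the filling of $(2,2,2)$ with column word $111222$ has four descents, and none of the words does. So the sum is not positive.

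The same four words give the chains of length $6$ in the Cambrian lattice $\fL(G_1,H_1)$, where $G_1$ has non-edges $13,14$ and $H_1$ has non-edges $14,24$. So positivity does not extend to all the quotients of Theorem~\ref{thm:simple}.
\end{example}

\begin{example}
Let $G$ have edges $12$, $13$, and $14$, so that it satisfies the second half. The surviving words are $232123$, $323123$, and $321323$, with descent compositions $(2,1,3)$, $(1,2,3)$, and $(1,1,2,2)$. No filling of $(2,1,3)$ has a descent at $1$, so the second word would have to be accounted for by $\YS_{(1,2,3)}$. But the filling of $(1,2,3)$ with column word $111232$ has descent composition $(1,1,3,1)$. Again the sum is not positive.
\end{example}

\begin{example}
The hypothesis on $\fL$ in Theorem~\ref{thm:converse} is also needed. For $N\ge3$, let $\fL$ contract exactly the arcs that contain $1$, $N$, and at least one other value. It contracts the interval $[1,N]$, so it is not $\fL(G)$ for a connected filled graph $G$. A word lies in $\LMR(\fL)$ if and only if its only leaders are $1$ and $N$. By Lemma~\ref{lem:shape}, $\LMF(\fL)$ is the sum of $\YS_\alpha$ over the rearrangements $\alpha$ of $\stair_N$ that end in $N-1$.
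\end{example}

We have not classified the quotients with a positive expansion outside the range of Theorem~\ref{thm:converse}. Nor do our results describe the longest chains of a quotient whose length is less than $\binom N2$.

\end{document}
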